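\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{times}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{{\cal S}}
\newcommand{\bX}{{\bf X}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{An Elementary Proof of the\\ High-Rank Matrix Completion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the high-rank matrix completion theorem of Eriksson, Balzano and Nowak. Let $\bX$ be an $n\times N$ matrix whose columns are drawn from $k$ incoherent subspaces of dimension at most $r$. If $N$ is large and each entry is observed with probability at least $Cr\log^2(n)/n$, then any given column can be recovered exactly with high probability. We keep the original sampling rate, number of columns and success probability, but use a different recovery procedure. It groups columns by exact linear dependence on at most $r+\log_2k+1$ rows, so no low-rank completion theorem and no matrix concentration inequality is needed. A separate counting argument covers very large $r$. We state one incoherence condition that the original proof uses tacitly, and show by example that the theorem is false without it.
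\end{abstract}

\section{Introduction}

Let $\bX$ be a real $n\times N$ matrix, each of whose columns belongs to one of $k$ unknown subspaces of dimension at most $r<n$. Such a matrix may well have rank $n$. Suppose that its entries are revealed independently with probability $p_0$. Eriksson, Balzano and Nowak \cite{EBN} showed that, when $N$ is large, a given column can be recovered with high probability once
\[
p_0\ \geq\ C\,\frac rn\,\log^2(n),
\]
where $C$ depends on coherence parameters and on how the columns are distributed. Our goal is to prove this from first principles.

Two departures from \cite{EBN} should be stated at once. First, we list an assumption, {\bf A4} below, which is used but not listed there. Without it no procedure attains the stated guarantee (Section~\ref{sec:example}). Second, our procedure is different. Some change is unavoidable, since the refinement step of \cite{EBN} drops every candidate lying in the span of those already kept, and so loses one of any three lines in a plane. Our procedure takes polynomial time for each fixed $r$. We do not prove a polynomial bound uniform in $r$, and in one range of parameters, where $r>2\log n$, we use exhaustive search.

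\subsection{Connections to Low-Rank Completion}
The argument of \cite{EBN} estimates distances between incomplete columns, collects near neighbors, and thins their entries to restore uniform sampling. It then invokes Recht's completion theorem \cite{Recht} and the residual bound of Balzano, Recht and Nowak \cite{BRN}, both of which rest on the noncommutative Bernstein inequality. The low-rank theory has since been sharpened \cite{Yan,Hariri}, but we need none of it. The hypothesis on $N$ supplies many columns that are fully observed on a small set of rows, and with these a subspace can be read off one row at a time.

\subsection{Connections to Subspace Clustering}
With complete data in general position, $d+1$ dependent points reveal a $d$-dimensional subspace. The same test works on a few rows, except that different subspaces may look alike there. Telling all $k$ of them apart may take many rows. Isolating \emph{one} of them takes only $r+\log_2k$ rows, by repeated halving. We therefore learn one subspace, remove its columns, and start again.

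\subsection{Related Work}
We know of no other proof of the theorem of \cite{EBN}. The closest results are those of Pimentel, Balzano and Nowak \cite{PBN} and of Pimentel-Alarc\'on and Nowak \cite{PN}. The latter shows that $O(rn)$ columns per subspace suffice for identifiability. This is fewer than we use, but these results concern generic subspaces, whereas here the arrangement is any incoherent one and the dimensions may differ. Other algorithms are studied in \cite{TV,Ongie,Li}.

Several ideas below are borrowed. Validating a subspace with extra generic columns, and assembling it from coordinate projections, appear in \cite{lie,PNB}. Isolating one of $k$ objects with $\log_2k$ coordinates is the partial identification idea of Wigderson and Yehudayoff \cite{WY}. The bound in Lemma~\ref{lem:sample} also follows from the matrix Chernoff inequality \cite{Tropp}; our proof is in the style of random sampling in matroids \cite{Karger}. Section~\ref{sec:large} uses two-round exposure and the familiar method of bounding uniform deviations by counting patterns of polynomials \cite{GJ,RBG}.

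\subsection{Sketch of Methodology}
The procedure repeats the following steps until all columns are completed.

\medskip\noindent{\bf Local Neighborhoods.} A neighborhood is a group of columns whose subspaces coincide on a set of rows. We add a row and split the group by rank tests (Section~\ref{sec:nbhd}).

\medskip\noindent{\bf Local Subspaces.} Each split divides the subspaces in the group or raises its dimension. Some group therefore soon stops splitting, and it yields a true subspace (Section~\ref{sec:local}).

\medskip\noindent{\bf Full Matrix Completion.} The columns that agree with this subspace are completed from it and set aside (Section~\ref{sec:full}).

\medskip\noindent This proves the theorem with the condition on $N$ derived in Section~3 of \cite{EBN}. The statement printed there has half that exponent, which leaves one more range of parameters. Section~\ref{sec:large} covers it.

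\section{Key Assumptions and Main Result}

Logarithms are natural unless marked. For a set $R$ of rows, $x_R$ is the restriction of a vector $x$ to $R$, and $V_R=\{v_R:v\in V\}$. A subspace $V$ \emph{fits} a column $x$ with observed rows $\Omega$ if $x_\Omega\in V_\Omega$.

\begin{definition}
A subspace $\cS\subseteq\R^n$ has \emph{coherence} $\mu(\cS)=\frac{n}{\dim\cS}\max_j\|P_{\cS}e_j\|_2^2$, where $P_{\cS}$ is the orthogonal projection onto $\cS$. A nonzero vector has the coherence of its span.
\end{definition}

Coherence is always at least $1$. We read the probability statements of \cite{EBN} as in the mixture model suggested there: the columns are independent draws from one distribution, and the sampling is independent of them. Assumptions {\bf A1}--{\bf A3} are those of \cite{EBN}.

\begin{description}
\item[A1.] Every column has norm at most $1$ and lies in one of at most $k$ subspaces $\cS_i$, of dimensions $r_i\le r<n$. The number $k$ grows at most polynomially in $n$.
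\item[A2.] Each $\cS_i$ has coherence at most $\mu_0$. Columns and differences of two columns have coherence at most $\mu_1$.
\item[A3.] Almost surely, no column lies in two of the subspaces, and any $r_i$ columns from $\cS_i$ span $\cS_i$. For some $0<\epsilon_0<1$, let $\cS_{i,\epsilon_0}$ consist of the points of $\cS_i$ at distance at least $\epsilon_0$ from the other subspaces. There is $0<\nu_0\le1$ such that, for every $i$, a column falls
\begin{description}
\item[(i)] in $\cS_{i,\epsilon_0}$ with probability at least $\nu_0/k$;
\item[(ii)] within $\epsilon_0$ of any given $x\in\cS_{i,\epsilon_0}$ in the support of the distribution with probability at least $\nu_0\epsilon_0^r/k$.
\end{description}
\item[A4.] For every column $x$ and every $\cS_l$ not containing it, the residual $x-P_{\cS_l}x$ has coherence at most $\mu_1$.
\end{description}

In (ii) some restriction on $x$ is needed because $\cS_{i,\epsilon_0}$ is unbounded, and \cite{EBN} applies it only to columns. Our proof does not use (ii).

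Assumption {\bf A4} enters \cite{EBN} in the proof of its Lemma~8. That proof applies Theorem~1 of \cite{BRN} with $\mu_1$ in the place where that theorem has the coherence of the residual. If the support of the distribution contains a neighborhood of the origin in each $\cS_i$, then {\bf A4} already follows from {\bf A2}, because every residual is a multiple of a difference of two points of the support.

Fix $\beta>1$ such that $\delta_0$ below is less than $1$, and set
\begin{align*}
\delta_0&:=n^{2-2\beta^{1/2}}\log n, \qquad\qquad
s_0:=\left\lceil\frac{k(\log k+\log1/\delta_0)}{(1-e^{-4})\nu_0}\right\rceil,\\
\ell_0&:=\left\lceil\max\left\{\frac{2k}{\nu_0(\epsilon_0/\sqrt3)^r}\,,\ \frac{8k\log(s_0/\delta_0)}{n\nu_0(\epsilon_0/\sqrt3)^r}\right\}\right\rceil,\qquad
m:=r+\lfloor\log_2k\rfloor+1.
\end{align*}

\begin{theorem}\label{thm:main}
Let $\bX$ satisfy {\bf A1}--{\bf A4}, and let its entries be observed independently with probability
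\begin{equation}\label{eq:p}
p_0\ \ge\ \frac{128\,\beta\max\{\mu_1^2,\mu_0\}}{\nu_0}\ \frac{r\log^2(n)}{n}.
\end{equation}
If
\begin{equation}\label{eq:N}
N\ \ge\ \ell_0n\,(2\delta_0^{-1}s_0\ell_0n)^{\mu_0^2\log p_0^{-1}},
\end{equation}
then the procedure described below recovers any given column exactly with probability at least $1-(6+15s_0)\delta_0$. The same holds if \eqref{eq:N} is replaced by either of
\[
\text{\rm(a)}\quad N\ge\frac{2kn}{\nu_0\,p_0^{\,m}},\qquad\qquad
\text{\rm(b)}\quad N\ge\frac{k^3n^4}{(\nu_0p_0)^2}.
\]
\end{theorem}

We prove the theorem under (a) and under (b), and check that \eqref{eq:N} implies one of them. Note that the bound in (b) is polynomial in $n$ at every admissible sampling rate.

We may assume $(6+15s_0)\delta_0<1$, since otherwise there is nothing to prove. Also, \eqref{eq:p} and $p_0\le1$ give $n\ge128\beta r\log^2n$. Together with $\log(1/\delta_0)\le2\beta^{1/2}\log n$, these facts yield
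\begin{equation}\label{eq:sizes}
n>10^4,\quad r\le\frac{n}{128\log^2n},\quad \nu_0p_0\ge\frac1n,\quad
k\le s_0\le\frac1{\delta_0}\le\min\{n^{2\beta},e^{\sqrt n/5}\}.
\end{equation}

Say that a set of rows \emph{determines} a subspace $W$ if no nonzero vector of $W$ vanishes on it. Incoherence is used only through the next lemma.

\begin{lemma}\label{lem:sample}
Let $W\neq\{0\}$ satisfy $\|P_We_j\|_2^2\le\lambda$ for all $j$, and let $\Omega$ contain each row independently with probability $p$. Then $\Omega$ fails to determine $W$ with probability at most $\dim(W)\,e^{-p/\lambda}$.
\end{lemma}
\begin{proof}
Draw $T\sim\mathrm{Poisson}(np)$ rows uniformly with replacement. Rows then appear independently with probability $1-e^{-p}\le p$, so it is enough to treat this sample. Let $K$ be the space of vectors in $W$ that vanish on the rows drawn so far. The numbers $\|P_Ke_j\|_2^2$ are at most $\lambda$ and sum to $\dim K$, so at least $\dim(K)/\lambda$ of them are nonzero. Drawing one of these rows lowers $\dim K$ by one. Each draw therefore multiplies $\E\dim K$ by at most $1-1/(n\lambda)$, and at the end
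\[
\E\dim K\ \le\ \dim(W)\,\E\Big(1-\frac1{n\lambda}\Big)^T=\ \dim(W)\,e^{-p/\lambda}.
\]
Markov's inequality finishes the proof.
\end{proof}

For a column $x$, the space $W=\cS_l+\spn(x)$ is the orthogonal sum of $\cS_l$ and the span of the residual. By {\bf A2} and {\bf A4} we may take $\lambda=(\mu_0r+\mu_1)/n$. If $p\ge p_0/2$, then $p/\lambda\ge32\beta\log^2n$, and so
\begin{equation}\label{eq:eta}
\mathbb P\big(\Omega\text{ does not determine }\cS_l+\spn(x)\ \big|\ x\big)\ \le\ \eta:=n^{-100\beta}.
\end{equation}
Call a column $x$ \emph{good} if it is the only vector in $\bigcup_l\cS_l$ that matches its observed entries. By \eqref{eq:eta}, whatever the value of $x$, it fails to be good with probability at most $k\eta\le\delta_0<1/2$. Observing more entries cannot spoil a good column.

\section{Local Neighborhoods}\label{sec:nbhd}

The \emph{label} of a column is the index of its subspace. Suppose that some of the true subspaces, possibly none, have been found. A label is \emph{active} if its subspace has not been found, and a column is \emph{active} if no found subspace fits it. Thus
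\begin{equation}\label{eq:active}
\begin{gathered}
\text{every active column has an active label, and}\\
\text{every good column with an active label is active.}
\end{gathered}
\end{equation}
Two facts about the data are needed. Neither refers to the state of the procedure, so they hold in all rounds at once.

\begin{lemma}\label{lem:count}
Assume {\rm(a)}. With probability at least $1-\delta_0$, for every label $i$ and every set $R$ of at most $m$ rows, at least $r+1$ good columns of label $i$ are observed on all of $R$.
\end{lemma}
\begin{proof}
A column has label $i$ and is observed on $R$ with probability at least $\nu_0p_0^m/k$. Given this, it is good with probability at least $1/2$, since the conditioning only adds observed entries. The number of such columns is thus binomial with mean at least $n$. By Chernoff's bound it exceeds $n/2\ge r$, except with probability $e^{-n/8}$. There are at most $k(n+1)^m$ pairs $(i,R)$, and \eqref{eq:sizes} gives $k(n+1)^m\le\delta_0e^{n/16}$.
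\end{proof}

\begin{lemma}\label{lem:generic}
Almost surely, the following holds for every set $R$ of rows. If $y$ is a column of label $i$, and $y_R$ lies in the span $H$ of the restrictions to $R$ of some other columns, then $(\cS_i)_R\subseteq H$.
\end{lemma}
\begin{proof}
A proper subspace of $\cS_i$ has probability zero. Otherwise $r_i$ columns would all fall in it with positive probability, contradicting {\bf A3}. Condition on the other columns and apply this to $\{v\in\cS_i:v_R\in H\}$. There are finitely many choices of rows and columns.
\end{proof}

For the rest of this section and the next, assume the conclusions of these two lemmas.

\begin{definition}
A \emph{neighborhood} is a triple $(R,L,C)$ for which there is a nonempty set $I$ of active labels such that $(\cS_i)_R=L$ for all $i\in I$, and $C$ is the set of active columns that have labels in $I$ and are observed on $R$. Its \emph{dimension} is $d=\dim L\le r$.
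\end{definition}

The procedure knows $R$, $L$ and $C$, but not $I$. To \emph{split} a neighborhood at a row $j\notin R$, put $R'=R\cup\{j\}$. Restrict to $R'$ the columns of $C$ that are observed at $j$. This gives a list of points in the $(d+1)$-dimensional space $L\times\R$. Call a hyperplane through the origin of this space \emph{rich} if it contains at least $d+1$ of the points. Each rich hyperplane $H$ gives a \emph{child} $(R',H,\text{columns on }H)$. If some points lie on no rich hyperplane, there is one more child, $(R',L\times\R,\text{remaining columns})$.

\begin{lemma}\label{lem:split}
If $|R|<m$, then the children are neighborhoods and their label sets partition $I$.
\end{lemma}
\begin{proof}
For $i\in I$, the space $(\cS_i)_{R'}$ projects onto $L$. Hence it is either a hyperplane of $L\times\R$ or the whole space. By Lemma~\ref{lem:count} and \eqref{eq:active}, at least $d+1$ of the points have label $i$. So if $(\cS_i)_{R'}$ is a hyperplane, it is rich.

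Conversely, let a point of label $i$ lie on a rich hyperplane $H$, and choose $d$ other points on $H$. These are linearly independent. Indeed, if one were spanned by the other $d-1$, Lemma~\ref{lem:generic} would put a space of dimension at least $d$ inside their span. So they span $H$, and Lemma~\ref{lem:generic} gives $(\cS_i)_{R'}\subseteq H$. Comparing dimensions, $(\cS_i)_{R'}=H$.

Thus a column of label $i$ goes to exactly one child, the one whose subspace is $(\cS_i)_{R'}$.
\end{proof}

\section{Local Subspace Completion}\label{sec:local}

Call a row $j\notin R$ \emph{settled} if splitting at $j$ gives a single child and that child has dimension $d$. The subspace of this child projects onto $L$, so it is the graph of a linear function $f_j:L\to\R$. Algorithm~\ref{alg:find} searches breadth first for a neighborhood in which all rows are settled.

\begin{algorithm}[ht]
\caption{- Finding One Subspace}\label{alg:find}
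{\bf Input:} the active columns.\\
{\bf Steps:}
\begin{enumerate}
\item Start a queue with the neighborhood $(\emptyset,\{0\},\text{all active columns})$.
\item Remove the first $(R,L,C)$ from the queue and split it at each $j\notin R$.
\item If all these rows are settled, return
\[V=\{v\in\R^n:\ v_R\in L,\ v_j=f_j(v_R)\text{ for all }j\notin R\}.\]
\item Otherwise, append the children at one unsettled row and go to Step 2.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:find}
If there is an active label, Algorithm~\ref{alg:find} returns $\cS_i$ for an active label $i$, after examining at most $km$ neighborhoods.
\end{lemma}
\begin{proof}
The neighborhoods form a tree in which $|R|$ is the depth, and Lemma~\ref{lem:split} applies at every depth below $m$. Suppose the algorithm stops at such a depth, and take $i\in I$. Then $\cS_i\subseteq V$ and $\dim V=d\le\dim\cS_i$, so $V=\cS_i$.

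Suppose it does not stop below depth $m$. Descend $m$ steps from the root, always to a child with the fewest labels. A step with two or more children at least halves $|I|$, which can happen at most $\lfloor\log_2k\rfloor$ times. A step with one child raises $d$, because the row is unsettled, and this can happen at most $r$ times. Since $m>r+\lfloor\log_2k\rfloor$, we have a contradiction.

Finally, the label sets at any one depth are disjoint, so each depth has at most $k$ neighborhoods.
\end{proof}

\section{Full Matrix Completion}\label{sec:full}

The full procedure is now as follows. While active columns remain, find a subspace $V$, and complete each active column that $V$ fits to a vector of $V$ matching its observed entries.

Assume (a). With probability at least $1-\delta_0$, every round finds a new true subspace, by Lemmas~\ref{lem:count}--\ref{lem:find}. Then every column is completed to a vector of $\bigcup_l\cS_l$ that matches its observed entries. For a good column, this vector is the column itself. A given column is therefore recovered with probability at least $1-2\delta_0$, which proves Theorem~\ref{thm:main} under (a).

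Next we compare \eqref{eq:N} with (a) and (b). Put $Q=2s_0\ell_0n/\delta_0$. Since $\mu_0\ge1$, condition \eqref{eq:N} gives $N\ge\ell_0n\,p_0^{-\log Q}$. From $\ell_0\ge2k3^{r/2}/\nu_0$ and $s_0\ge k$ we get
\[
\log Q\ \ge\ \log\big(4k^2\,3^{r/2}n/\delta_0\big)\ \ge\ m-r/2+\log(n/\delta_0),
\]
and hence
\[
N\ \ge\ \frac{2kn}{\nu_0\,p_0^{\,m}}\ (3p_0)^{r/2}\ p_0^{-\log(n/\delta_0)}.
\]
So (a) holds if $p_0\ge1/3$ or $r\le2\log(n/\delta_0)$. (With the exponent $2\mu_0^2\log p_0^{-1}$ derived in \cite[Section 3]{EBN} it always holds, since $2\log Q\ge m$.) In the remaining case $3^r\ge n^2$ and $p_0^{-\log Q}=Q(ep_0)^{-\log Q}\ge Q(ep_0)^{-2}$. Therefore
\[
N\ \ge\ \frac{2s_0\ell_0^2n^2}{(ep_0)^2}\ \ge\ \frac{8k^3n^4}{(e\nu_0p_0)^2},
\]
and (b) holds.

\medskip\noindent{\bf Running time.} Under (a) there are at most $k^2mn$ splits, and each is done by rank tests on sets of $d+1$ points. It suffices to look for rich hyperplanes among the first $M=\lceil2kn/\nu_0\rceil$ points. Indeed, the Chernoff bound in Lemma~\ref{lem:count} applies equally to the first $M$ columns observed on $R$, and the union bound has room for the extra factor $2$. The cost is then $M^{r+1}\,\mathrm{poly}(n,N)$ arithmetic operations. This is polynomial for fixed $r$. It is also polynomial in $N$ uniformly in $r$ when $p_0\le n^{-c}$ for a constant $c>0$, because then $N\ge n^{cr}$ and $M\le3kn^2$.

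\section{Subspace Selection for Very Large Rank}\label{sec:large}

It remains to prove the theorem under (b). There may now be too few columns sharing $m$ rows, so we replace Algorithm~\ref{alg:find} by a direct rule. Put
\[
a=\frac{\nu_0N}{2k},\qquad b=\frac{p_0a}{8}.
\]
\emph{Let $d$ be the least dimension of a subspace that fits at least $a/2$ active columns. Return a $d$-dimensional subspace that fits as many active columns as possible.} Such a subspace can be found by quantifier elimination over $\R$.

In the next two lemmas we assume (b) and condition on $\bX$, so that only the sampling is random. Let $N_i$ be the number of columns of label $i$. For a set $I$ of labels, let $F_I(V)$ be the number of columns that have labels in $I$ and are fitted by $V$.

\begin{lemma}\label{lem:mean}
Let $\dim V\le r_i$ and $V\ne\cS_i$ for all $i\in I$. Let $N^*$ be the largest $N_i$ with $i\in I$ and $r_i=\dim V$, or $0$ if there is none. Then
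\[\E F_I(V)\le(1-p_0/2)N^*+b.\]
\end{lemma}
\begin{proof}
By linearity of expectation we may give all columns the same random set $\Omega$ of observed rows. Say that $V$ \emph{covers} $i$ on $\Omega$ if $(\cS_i)_\Omega\subseteq V_\Omega$. By {\bf A3}, a label that is not covered contributes fewer than $r$ fitted columns.

Write $\Omega=\Omega'\cup\Omega''$, where the two samples are independent, $\Omega''$ has rate $p_0/2$, and $\Omega'$ has rate at least $p_0/2$. Fix a column $y_i$ of each label (labels with no columns can be ignored). By \eqref{eq:eta}, except with probability $k^2\eta$, the set $\Omega'$ determines all the spaces $\cS_l+\spn(y_i)$. Suppose it does, and that $V$ covers some $l\in I$ on $\Omega'$. Comparing dimensions shows that $r_l=\dim V$, that $V_{\Omega'}=(\cS_l)_{\Omega'}$, and that $\Omega'$ determines $V$. No other label $i$ is covered, since $(y_i)_{\Omega'}\notin(\cS_l)_{\Omega'}$.

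Choose $s\in\cS_l\setminus V$. Exactly one $v\in V$ agrees with $s$ on $\Omega'$, and it differs from $s$ in some row. With probability $p_0/2$ that row is in $\Omega''$, and then no label in $I$ is covered on $\Omega$. Altogether,
\[
\E F_I(V)\le(1-p_0/2)N^*+k^2\eta N+kr.
\]
By (b) and \eqref{eq:sizes}, each of the last two terms is at most $b/2$.
\end{proof}

We use one standard fact \cite{RBG}. For $J$ polynomials of degree at most $D$ in $q$ variables, the set of those that vanish at a point takes at most $\binom{JD+q}{q}\le(JD+1)^q$ values as the point varies.

\begin{lemma}\label{lem:uniform}
With probability at least $1-\delta_0$, we have $F_I(V)\le\E F_I(V)+b$ for all $I$ and all $V$ of dimension at most $r$.
\end{lemma}
\begin{proof}
Write $V$ as the column space of $U\in\R^{n\times r}$. For every set of rows, whether $V$ fits a column $x$ depends only on which minors of $[\,U\ x\,]$ vanish. Over all columns there are at most $N4^n$ minors, each of degree at most $r$ in the entries of $U$. So there are at most $2^k(Ne^{2n})^{nr}$ distinct random variables $F_I(V)$. By Hoeffding's inequality, each exceeds its mean by more than $b$ with probability at most $e^{-2b^2/N}$. It therefore suffices that
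\[
\frac{(\nu_0p_0)^2N}{128k^2}\ \ge\ k+nr(2n+\log N)+\log(1/\delta_0).
\]
When (b) is an equality, the left side is $kn^4/128$, and by \eqref{eq:sizes} the right side is at most $5kn^3$, which is smaller. The inequality persists for larger $N$, since the right side divided by $N$ decreases.
\end{proof}

By Chernoff's bound, all $N_i\ge a$ except with probability $ke^{-a/4}\le\delta_0$. By Markov's inequality, at most $b$ columns are not good, except with probability $k\eta N/b\le\delta_0$. Assume these two events and that of Lemma~\ref{lem:uniform}.

Let $I$ be the set of active labels and $d^*=\min_{i\in I}r_i$. By \eqref{eq:active}, each $\cS_i$ with $i\in I$ fits at least $N_i-b\ge a/2$ active columns. By Lemmas~\ref{lem:mean} and~\ref{lem:uniform}, any other $V$ of dimension at most $d^*$ fits at most $(1-p_0/2)N^*+2b$ active columns. If $\dim V<d^*$, this bound is $2b<a/2$, so the rule selects $d=d^*$. If $\dim V=d^*$, then $N^*\ge a$, and the bound is at most $N^*-2b$, which some true subspace of dimension $d^*$ beats. Hence every round returns a new true subspace.

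As in Section~\ref{sec:full}, all good columns are recovered. A given column is thus recovered with probability at least $1-4\delta_0\ge1-(6+15s_0)\delta_0$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{The Need for Assumption A4}\label{sec:example}

The following example satisfies {\bf A1}--{\bf A3}, \eqref{eq:p} and \eqref{eq:N}, and defeats every procedure. Take $k=2$, $r=1$, $p_0=1/2$, $\beta=4$ and $n$ large. Let $\cS_1$ and $\cS_2$ be spanned by
\[
u=(1,1,\dots,1)/\sqrt n\qquad\text{and}\qquad v=(2,1,\dots,1)/\sqrt n.
\]
To draw a column, first draw a level $h$. It equals $1$ or $2$ with probability $1/4$ each, and is otherwise uniform on $\{3,\dots,G+2\}$. The column is $tw_h$, with $t$ uniform on $[4^{-h},2\cdot4^{-h}]$. Here $w_1=u$, $w_2=v$, and the other $w_h\in\{u,v\}$ are fixed in advance.

Scalars from different levels differ by a factor of at least $2$, so {\bf A2} holds with $\mu_0=4$ and $\mu_1=17$. A column is at distance $(1+o(1))\,t/\sqrt n$ from the other line. With $\epsilon_0=1/(20\sqrt n)$, the columns in the sets $\cS_{i,\epsilon_0}$ are exactly those of levels $1$ and $2$, and {\bf A3} holds with $\nu_0=1/2$. None of these parameters depends on $G$ or on the $w_h$. Fix any $N$ satisfying \eqref{eq:N}, and let $G=5N$.

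Now choose the $w_h$, $h\ge3$, by fair coin tosses. With probability at least $\frac12\cdot\frac12\cdot\frac45$, a given column has level at least $3$, has its first entry missing, and shares its level with no other column. In that case the first entry is equally likely to be $t/\sqrt n$ or $2t/\sqrt n$, given all the observations. So any procedure errs with probability at least $1/10$ for some fixed choice of the $w_h$, whereas $(6+15s_0)\delta_0\to0$ as $n\to\infty$. Assumption {\bf A4} excludes this example, since the residuals are concentrated on the first row.

\end{document}
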